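\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\sfl}{sf}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\proof}{\noindent{\em Proof\/}. }
\begin{document}

\title{\bf Elliptic Operators in Subspaces with Generalized Parity Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Savin--Sternin index formula is extended from even subspaces to larger
classes, defined by a gap in the principal angles between the fibers of the
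symbol at opposite covectors. The extension is optimal: for each closed
manifold, all open connected conditions on these angles that admit a formula
of this kind are determined. The dimension functional remains rational, but
odd primes appear in its denominators.
\end{abstract}

{\bf 2020 AMS classification}: Primary 58J20, Secondary 58J30, 19K56, 55P62

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

We consider elliptic operators $D:\im P_1\to\im P_2$ between the ranges of
pseudodifferential projections on a closed connected manifold $M$ of odd
dimension $n\ge3$. Savin and Sternin \cite{even} proved that if the projections
are {\em even}, that is, $\sigma(P)(x,\xi)=\sigma(P)(x,-\xi)$, then
\begin{equation}\label{main}
\ind(D,P_1,P_2)=\ind_t(D,P_1,P_2)+d(P_1)-d(P_2).
\end{equation}
Here $\ind_t$ is a homotopy invariant of the principal symbols, and the
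``dimension'' $d(P)\in\Z[1/2]$ is a homotopy invariant of the subspace, related
to the $\eta$-invariant studied by Gilkey \cite{Gil}. An analog for odd
projections in even dimensions was obtained in \cite{odd}. The later papers
\cite{eta,pont} compute the fractional part of $d$ and of $2d$ under the same
hypotheses.

Some hypothesis is unavoidable. By a criterion of Savin, Schulze and Sternin
\cite{inv} (see also the survey \cite{def}), the index decomposes in this way
on a class of projections exactly when all loops in the class have zero
spectral flow. The criterion does not tell which classes have this property. We
answer this question for the conditions that, like evenness, restrict the
relative position of the spaces $\im\sigma(P)(x,\xi)$ and
$\im\sigma(P)(x,-\xi)$. This position is described by the principal angles
\[
\pi/2=\theta_0\ge\theta_1\ge\theta_2\ge\dots\ge0,
\]
where $\theta_0$ is added by convention. Evenness means that $\theta_1=0$.
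Put
\begin{equation}\label{kappa}
\kappa(M)=\begin{cases}
(n+1)/2&\text{if $M$ is a rational homology sphere},\\
(n-1)/2&\text{for all other orientable $M$},\\
n-\lceil b/2\rceil&\text{if $M$ is nonorientable},
\end{cases}
\end{equation}
where $b$ is the largest degree with $H^b(M;\Q)\ne0$. Our main result is as
follows.
\begin{quote}
{\em An open connected condition on the angles admits a decomposition
\eqref{main} on $M$ if and only if it implies $\theta_j>\theta_{j+1}$ for some
fixed $j$ with $0\le j<\kappa(M)$.}
\end{quote}
Thus there are exactly $\kappa(M)$ maximal conditions. The one with $j=0$
defines a neighborhood of the even projections, and the others are, to our
knowledge, new. For $j<n-\lceil b/2\rceil$ we give $\ind_t$ by an explicit
integral and construct a canonical rational dimension $d$. This covers every
case except $j=(n-1)/2$ on a rational homology sphere, where we prove existence
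only. The new formula cannot be reduced to the even one: for example, every
closed $9$-manifold carries a subspace of dimension $1/7$.

The sufficiency of a gap combines the orientation argument of \cite{even} with
the mechanism behind the classical vanishing of the index for systems of small
rank \cite[\S2]{AS}. The necessity is the harder half, since the given
condition may confine the angles to an arbitrarily thin neighborhood of a
curve. It is proved by rational homotopy theory.

Section \ref{s1} contains the definitions and recalls the spectral flow
criterion. The index formula is proved in Sec.~\ref{s2} and the classification
in Sec.~\ref{s3}. In Sec.~\ref{s4} we obtain the corresponding classification
on even-dimensional manifolds. The last section contains examples.

\section{Generalized parity conditions}\label{s1}

Let $M$ be a closed connected Riemannian manifold of dimension $n\ge2$, let
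$\pi:S^*M\to M$ be the cosphere bundle, and let $\alpha(x,\xi)=(x,-\xi)$. We
fix a closed form on $M$ representing the Todd class of $T^*M\otimes\C$ and
denote its pullbacks by $\Td$. Cohomology is rational unless stated otherwise.

A {\em projection\/} means an orthogonal classical pseudodifferential
projection of order zero in the sections of a Hermitian bundle $E$. Its
{\em symbol\/} is the subbundle $L=\im\sigma(P)\subset\pi^*E$. Homotopies are
norm continuous, and their symbols are smooth in the parameter. We use the
following facts from \cite[\S\S1,2]{even}. Every smooth subbundle is a symbol,
and homotopies of symbols lift to homotopies of projections. An operator
$D:\im P_1\to\im P_2$ is Fredholm if it is elliptic, that is, if
$\sigma(D):L_1\to L_2$ is invertible. Projections with equal symbols have the
relative index $\ind(P,P')=\ind(P':\im P\to\im P')$. Finally, a loop of symbols
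is a bundle $L$ over
\[
X=S^1\times S^*M,
\]
and if $P_\tau$, $0\le\tau\le1$, lifts the loop, then for a suitable
orientation of $X$ (see also \cite{APS})
\begin{equation}\label{sf}
\sfl L:=\ind(P_0,P_1)=\int_X\ch L\cdot\Td .
\end{equation}

\begin{definition}
{\em Let $\mathcal P$ be a class of projections defined by a condition on the
symbol. An {\em index decomposition\/} on $\mathcal P$ is a formula
\[
\ind(D,P_1,P_2)=I(\sigma(D),L_1,L_2)+J(P_1,P_2),\qquad P_1,P_2\in\mathcal P,
\]
valid for all elliptic $D$, with real functions $I,J$ invariant under
homotopies within the class. A {\em dimension\/} on $\mathcal P$ is a homotopy
invariant real function $d$ such that $d(P)-d(P')=\ind(P,P')$ whenever the
symbols coincide.}
\end{definition}

The next statement is the criterion of \cite{inv} in the form that we need.

\begin{proposition}\label{crit}
The following are equivalent: {\rm(a)} $\mathcal P$ admits an index
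decomposition; {\rm(b)} $\mathcal P$ carries a dimension; {\rm(c)} $\sfl L=0$
for every loop of symbols in $\mathcal P$.
\end{proposition}

\proof Assume (a) and lift a loop to $P_\tau$. The triples $(P_1,P_0,P_1)$ and
$(P_0,P_0,P_0)$ have the same symbols and homotopic pairs of projections. So
their indices $\sfl L$ and $0$ are equal.

Assume (c), and fix a projection $P_*$ over each path component of the space of
symbols. Given $P$, lift a path from the symbol of $P_*$ to that of $P$,
starting at $P_*$. If the lift ends at $P'$, put $d(P)=\ind(P,P')$. By (c) this
does not depend on the path or the lift, and it is a dimension.

Assume (b). By the logarithmic property of the index,
$\ind(D,P_1,P_2)-d(P_1)+d(P_2)$ depends only on the symbols. It is homotopy
invariant because homotopies lift. This gives (a).
\medskip

Let $L,L'$ be $m$-dimensional subspaces of a Hermitian space. Their
{\em principal angles\/} $\theta_1\ge\dots\ge\theta_m$ are the numbers in
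$[0,\pi/2]$ whose cosines are the singular values of the orthogonal projection
$L\to L'$. Put $\theta_l=0$ for $l>m$ and $\theta_0=\pi/2$. The angles
determine the pair up to unitary equivalence and the addition of summands on
which the two subspaces agree. The possible sequences $\theta$ form a convex
set $\mathcal A$, which we equip with the sup metric. The sets
\[
\Omega_j=\{\theta\in\mathcal A:\theta_j>\theta_{j+1}\},\qquad j\ge0,
\]
are open and convex, and none of them contains another.

From now until the end of Sec.~\ref{s3}, $n$ is odd.

\begin{definition}
{\em A {\em generalized parity condition\/} is a subset
$\Omega\subset\mathcal A$. The class $\Proj_\Omega(M)$ consists of all
projections, in arbitrary bundles, for which the sequence of angles between
$L(x,\xi)$ and $L(x,-\xi)$ belongs to $\Omega$ for all $(x,\xi)\in S^*M$.}
\end{definition}

Since $S^*M$ is connected, it is enough to consider connected $\Omega$. Even
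projections correspond to $\Omega=\{0\}\subset\Omega_0$.

A superscript $\pm$ will denote the $(\pm1)$-eigenspace of $\alpha^*$. The map
$\alpha$ reverses the orientation of $S^*M$, so invariant forms integrate to
zero. Let $b$ be as in the Introduction, and put
\[
\kappa_0=n-\lceil b/2\rceil .
\]
Then $\kappa(M)=\kappa_0$, except that $\kappa(M)=\kappa_0+1$ for a rational
homology sphere.

\begin{lemma}\label{coh}
The map $\pi^*:H^*(M)\to H^*(S^*M)^+$ is an isomorphism. Moreover,
$H^r(S^*M)^-=0$ for $r\le2n-2-b$, and in particular for $r\le2\kappa_0-2$.
\end{lemma}

\proof The fiber $\R P^{n-1}$ of $S^*M/\alpha\to M$ is rationally acyclic. This
gives the first claim. The second follows because Poincar\'e duality pairs
$H^r(S^*M)^-$ with $H^{2n-1-r}(S^*M)^+$.

\begin{lemma}\label{gap}
The symbol of a projection in $\Proj_{\Omega_j}(M)$ has a canonical orthogonal
decomposition $L=F\oplus W$, where $W$ has rank $j$ and $F$ carries a unitary
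involution covering $\alpha$.
\end{lemma}

\proof Let $A:L\to\alpha^*L$ be the orthogonal projection, so that
$\alpha^*A=A^*$. Because of the gap, the eigenvectors of $A^*A$ with
eigenvalues $\cos^2\theta_1,\dots,\cos^2\theta_j$ span a smooth subbundle $W$.
Let $F$ be its orthogonal complement. Since $A$ intertwines $A^*A$ with
$AA^*=\alpha^*(A^*A)$ and $\theta_{j+1}<\pi/2$, it maps $F$ isomorphically onto
$\alpha^*F$. The unitary part $u$ of this isomorphism satisfies
$\alpha^*u=u^{-1}$, as required.
\medskip

In the opposite direction, symbols can be built from abstract data. A
{\em triple of type $\Omega$} over a space consists of Hermitian bundles $L,V$
of equal rank $m$ and a morphism $A:L\to V$ whose singular values at each point
are $\cos\theta_1,\dots,\cos\theta_m$ for some $\theta\in\Omega$. The operator
\begin{equation}\label{gram}
\Gamma=\begin{pmatrix}1&A^*\\A&1\end{pmatrix}\quad\text{on }L\oplus V
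\end{equation}
is nonnegative. Its square root is isometric on each of the two summands, and
the angles between their images are $\theta$.

\begin{lemma}\label{real}
Let $(L,\alpha^*L,A)$ be a triple of type $\Omega$ over $S^*M$ or $X$, with
$\alpha^*A=A^*$. Then $L$ embeds in a trivial bundle so that the angles between
$L(x,\xi)$ and $L(x,-\xi)$ lie in $\Omega$. If $\Omega$ is open, the image can
be taken smooth.
\end{lemma}

\proof The interchange of summands is an involution of $L\oplus\alpha^*L$ that
covers $\alpha$ and commutes with $\Gamma$. Descend $L\oplus\alpha^*L$ to the
quotient by $\alpha$ and embed it there isometrically in a trivial bundle. Then
$\Gamma^{1/2}(L\oplus0)$ is the required subbundle, because its fiber at the
opposite covector is $\Gamma^{1/2}(0\oplus\alpha^*L)$. For open $\Omega$, pass
to a close smooth approximation.

\section{An index formula for subspaces with a gap}\label{s2}

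It is convenient to work with a class closed under direct sums.

\begin{definition}
{\em A {\em splitting\/} of a Hermitian bundle $L$ over $S^*M$ is an orthogonal
decomposition $L=F\oplus W_1\oplus\dots\oplus W_s$, where each $W_\nu$ has rank
less than $\kappa_0$, together with a unitary involution of $F$ covering
$\alpha$. A {\em split projection\/} is a projection with a splitting of its
symbol.}
\end{definition}

By Lemma \ref{gap}, projections in $\Proj_{\Omega_j}(M)$ with $j<\kappa_0$ are
canonically split. So are all projections with symbols of rank less than
$\kappa_0$. For even projections, including identity operators, we take $F=L$.

Let $W$ be a bundle of rank $j<\kappa_0$ with a unitary connection. Its Chern
character form is a universal polynomial $\Ch(c)$, with rational coefficients,
in the Chern forms $c=(c_1,\dots,c_j)$. Write $c_l=c_l^++c_l^-$. By Lemma
\ref{coh}, $c_l^-=d\beta_l$ with $\alpha^*\beta_l=-\beta_l$, and $\beta_l$ is
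unique up to the differential of an anti-invariant form. Put
\begin{equation}\label{beta}
\beta(W)=\sum_{l=1}^j\beta_l\int_0^1\frac{\partial\Ch}{\partial c_l}
(c^++\tau c^-)\,d\tau .
\end{equation}
Then $d\beta(W)=\Ch(c)-\Ch(c^+)$. On a split bundle $L$ we take a direct sum
$\nabla$ of unitary connections, invariant on $F$, and put
$\beta(L)=\sum\beta(W_\nu)$. Thus
\begin{equation}\label{invar}
\ch(\nabla)-d\beta(L)\quad\text{is $\alpha$-invariant.}
\end{equation}

Let $\cs(\nabla,\nabla')$ be the Chern--Simons form, whose differential is
$\ch(\nabla')-\ch(\nabla)$. For an arbitrary isomorphism $\sigma:L_1\to L_2$ of
split bundles, define
\begin{equation}\label{top}
\ind_t\sigma=\int_{S^*M}\bigl(\cs(\nabla_1,\sigma^*\nabla_2)
+\beta(L_1)-\beta(L_2)\bigr)\Td .
\end{equation}
Here $\sigma$ need not respect the splittings. If both bundles and both
connections come from $M$, this is the Atiyah--Singer integral \cite{AS}. We
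orient $S^*M$ so that in this case it equals the index.

\begin{lemma}\label{props}
The number $\ind_t\sigma$ is independent of the connections and of the forms
$\beta_l$. It is homotopy invariant, additive under direct sums and
compositions, and rational.
\end{lemma}

\proof Consider a homotopy of isomorphisms of split bundles, with arbitrary
choices made at its ends. Extend the connections to $[0,1]\times S^*M$ and
choose anti-invariant primitives $\beta_l$ there. At each end they differ from
the prescribed ones by a form $d\rho$ with $\rho$ anti-invariant. Adding
$d(\chi(\tau)\rho)$ for a cutoff function $\chi$, we make them agree. By
\eqref{invar}, the integrand in \eqref{top} now has invariant differential on
the cylinder. Stokes' formula shows that the values at the two ends are equal.
Additivity follows from that of $\cs$ modulo exact forms.

For rationality we may take $\sigma$ unitary. We use the ring of differential
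characters modulo $\Q$ of Cheeger and Simons \cite{CS}. A form $\gamma$ defines
a character $\{\gamma\}$ with curvature $d\gamma$, and
$\{\gamma\}\cdot y=\{\gamma\wedge\operatorname{curv}y\}$. The characters with
zero curvature form the cohomology with coefficients in $\R/\Q$. Characteristic
forms have natural lifts, denoted by hats, and
$\widehat\ch(\nabla')-\widehat\ch(\nabla)=\{\cs(\nabla,\nabla')\}$.

For a summand $W$, put $e_l=\hat c_l-\{\beta_l\}$. The curvature of $e_l$ is
$c_l^+$, so
\[
e_l-\alpha^*e_l\in H^{2l-1}(S^*M;\R/\Q)^-=0 .
\]
By \eqref{beta} and the product rule,
$\widehat\ch(W)-\{\beta(W)\}=\Ch(e)$, and this is invariant. Hence
$\{\cs+\beta(L_1)-\beta(L_2)\}\cdot\widehat\Td$ is invariant. Its value on
$[S^*M]$, which is $\ind_t\sigma$ modulo $\Q$, equals its own negative and so
vanishes. The lemma is proved.

\begin{theorem}\label{th1}
There is a unique function $d$ on split projections that is additive under
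direct sums, vanishes on identity operators, and satisfies
\begin{equation}\label{formula}
\ind(D,P_1,P_2)=\ind_t\sigma(D)+d(P_1)-d(P_2)
\end{equation}
for all elliptic operators $D:\im P_1\to\im P_2$. It is rational and homotopy
invariant. In particular, it is a dimension on $\Proj_{\Omega_j}(M)$ for each
$j<\kappa_0$. On even projections it is the dimension of {\rm\cite{even}} with
the trivial normalization.
\end{theorem}

\proof Put $\delta(D)=\ind D-\ind_t\sigma(D)$. This is additive under direct
sums and compositions. By the Atiyah--Singer theorem it vanishes for operators
between full spaces of sections.

Let $P$ be split, with symbol $L$. By \eqref{invar} and Lemma \ref{coh}, the
class $\ch L$ comes from $M$. Hence $NL\oplus\pi^*E\cong\pi^*E'$ for some $N>0$
and some bundles $E,E'$ on $M$. So there is an elliptic operator
\[
T:(\im P)^{\oplus N}\oplus C^\infty(M,E)\longrightarrow C^\infty(M,E').
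\]
The stated properties force $d(P)=\delta(T)/N$, which proves uniqueness. Take
this as the definition.

Let $D:\im P_1\to\im P_2$ be elliptic, and choose such operators $T_1,T_2$ for
$P_1,P_2$. Taking several copies of $T$ and adding identity operators does not
change $\delta(T)/N$. So we may assume that $N$ and $E$ are the same for both.
If $T_1^{-1}$ is a parametrix, then $T_2(D^{\oplus N}\oplus1)T_1^{-1}$ acts
between full spaces of sections. Therefore
\[
\delta(T_2)+N\delta(D)-\delta(T_1)=0 .
\]
For $D=1$ this shows that $d$ is well defined, and for general $D$ it is
\eqref{formula}. Additivity and the normalization are immediate, and
rationality follows from Lemma \ref{props}.

If $P_\tau$ is a homotopy of split projections and $\tau'$ is close to $\tau$,
then $P_{\tau'}:\im P_\tau\to\im P_{\tau'}$ is invertible and its symbol is
homotopic to the identity. So $d(P_\tau)=d(P_{\tau'})$ by \eqref{formula}.
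Applied to projections with equal symbols, \eqref{formula} gives the relative
index property.

Finally, for even $P$ the class $\ch L$ comes from $M$ already on
$S^*M/\alpha$, so we can choose $T$ with even symbol. Its topological index is
zero, both in \eqref{top} and in \cite{even}. Hence both dimensions equal
$\ind T/N$. The theorem is proved.

\section{Classification of parity conditions}\label{s3}

\begin{theorem}\label{th2}
Let $M$ be a closed connected manifold of odd dimension $n\ge3$, and let
$\Omega\subset\mathcal A$ be open and connected. The class $\Proj_\Omega(M)$
admits an index decomposition, or equivalently a dimension, if and only if
$\Omega\subset\Omega_j$ for some $j<\kappa(M)$.
\end{theorem}

\noindent{\em Proof of sufficiency\/}. For $j<\kappa_0$, apply Theorem
\ref{th1}. There remains the case of a rational homology sphere and
$j=(n-1)/2$. Decompose a loop as $L=F\oplus W$ by Lemma \ref{gap}. The bundle
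$F$ contributes zero to \eqref{sf}, since it is invariant. By Lemma \ref{coh},
$S^*M$ has no cohomology in odd degrees $\le n-2$. Thus the Chern classes of
$W$, which have degree $\le n-1$, are pulled back to $X$ from $S^*M$. So $W$
also contributes zero, and Proposition \ref{crit} applies.
\medskip

To prove necessity, let $\kappa=\kappa(M)$ and suppose that $\Omega$ lies in
none of $\Omega_0,\dots,\Omega_{\kappa-1}$. In other words,
\begin{equation}\label{walls}
\Omega\text{ meets each of the walls }\{\theta_j=\theta_{j+1}\},\quad
0\le j<\kappa .
\end{equation}
We construct a loop with nonzero spectral flow in three steps. The first two
use only \eqref{walls}, for an arbitrary integer $\kappa\ge1$.

\subsection*{Step 1. A universal triple}

Choose $\theta^0\in\Omega$ with $\theta^0_1=\pi/2$. For $1\le j<\kappa$, join
$\theta^0$ to the $j$th wall by a polygonal path $\theta^j(\tau)$ in $\Omega$.
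There is an $m\ge\kappa$ such that all angles with index greater than $m$
vanish at $\theta^0$ and along these paths.

Let $G=U(\kappa)$ act on the first $\kappa$ coordinates of $\C^m$. Let $T$ be
its diagonal torus, and let $G_j$ be generated by $T$ and the group $U(2)$ in
the coordinates $j,j+1$. Form a $G$-space $K$ by attaching to $G/T$ the mapping
cylinders of the projections $G/T\to G/G_j$, $1\le j<\kappa$. On the $j$th
cylinder, put
\[
\Theta(gT,\tau)=g\operatorname{diag}\bigl(\theta^j_1(\tau),\dots,
\theta^j_m(\tau)\bigr)g^{-1};
\]
on $G/T$, use $\theta^0$. At $\tau=1$ the $j$th and $(j+1)$st entries are
equal, so $\Theta$ is a well-defined equivariant map on $K$. Over
\[
Z'=EG\times_GK
\]
it gives a Hermitian endomorphism of the bundle $V$ associated with $\C^m$, and
$(V,V,\cos\Theta)$ is a triple of type $\Omega$.

Over $BT=EG\times_G(G/T)\subset Z'$, the bundle $V$ is a sum of line bundles
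$\lambda_1\oplus\dots\oplus\lambda_m$. The operator $\cos\Theta$ is diagonal
and vanishes on $\lambda_1$. Let $H$ be the Hopf bundle over $S^2$, trivialized
at a base point $*$. Extend the triple to the space
\[
Z=Z'\cup_{BT\times *}(BT\times S^2)
\]
by putting, over $BT\times S^2$,
\[
L=(\lambda_1\otimes H)\oplus\lambda_2\oplus\dots\oplus\lambda_m,\quad
V=\bigoplus_l\lambda_l,\quad
A=0\oplus\cos\theta^0_2\oplus\dots\oplus\cos\theta_m^0 .
\]
This is again of type $\Omega$. Write
\[
S=H^*(BT)=\Q[x_1,\dots,x_\kappa],\qquad x_l=c_1(\lambda_l),\qquad h=c_1(H),
\]
and let $R=H^*(BG)\subset S$ be the ring of symmetric polynomials. Since $Z'$
is a retract of $Z$, we have $H^*(Z)=H^*(Z')\oplus hS$, and
\begin{equation}\label{univ}
\ch L-\ch V=he^{x_1}.
\end{equation}

\subsection*{Step 2. Triples over products of spheres}

\begin{proposition}\label{model}
Assume \eqref{walls}. Let $B=S^{2i_1}\times\dots\times S^{2i_s}$, where $s\ge0$
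and $1\le i_\nu\le\kappa$. Let $k=\kappa$; if $B=S^{2\kappa}$ and $\kappa\ge2$,
we also allow $k=\kappa-1$. Then there is a triple $(L,V,A)$ of type $\Omega$
over $B\times S^{2k}$ such that
\begin{itemize}
\item over $B\times *$ one has $L=V$ and $A=A^*$;
\item $\ch L-\ch V=v\psi$, where $v$ generates $H^{2k}(S^{2k})$ and
$\psi\in H^*(B)$ has nonzero component of top degree.
\end{itemize}
\end{proposition}

\proof We construct a suitable map $(B\times S^{2k},B\times *)\to(Z,Z')$, using
standard facts on Sullivan and Quillen models
\cite[\S\S13, 15, 17, 24]{FHT}. The spaces $K,Z',Z$ are simply connected and of
finite type.

The spaces $G/T$ and $G/G_j$ have only even cohomology, and $H^*(G/G_j)$ is the
subring of $H^*(G/T)$ fixed by the transposition $(j,j+1)$. By the
Mayer--Vietoris sequence, the even cohomology of $K$ is the intersection of
these subrings. This is the ring of invariants of the symmetric group in
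$H^*(G/T)$, which is $\Q$. So the reduced homology of $K$ lies in odd degrees.
The minimal Quillen model of $K$ is then concentrated in even degrees, and
therefore $\pi_*(K)\otimes\Q$ lies in odd degrees.

It follows that the fibration $K\to Z'\to BG$ has a Sullivan model
$\mathcal M=R\otimes\Lambda U$, where the graded space $U$ is concentrated in
odd degrees. The inclusion $BT\subset Z'$ is represented by a morphism of
differential algebras $\mathcal M\to S$ that extends $R\subset S$. It must
vanish on $U$, since $S$ is even. Thus it is a morphism
\[
\rho:\mathcal M\longrightarrow R\subset S .
\]
A model of the adjunction space $Z$ is the fiber product
\[
\mathcal M\times_S\bigl(S\otimes H^*(S^2)\bigr)=\mathcal M\oplus hS,
\qquad h^2=0,
\]
in which $\mathcal M$ acts on $hS$ through $\rho$.

The ring $S$ is a free $R$-module with basis
$x_1^{r_1}\cdots x_\kappa^{r_\kappa}$, $0\le r_l\le\kappa-l$. Let
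$\partial:S\to R$ take the coefficient of $x_1^{k-1}$. Let $a_\nu\in H^*(B)$ be
the generators of the factors. Define a graded ring homomorphism
$\varepsilon:R\to H^*(B)$ on the elementary symmetric functions by
\[
\varepsilon\prod_{l=1}^\kappa(1-x_l)=1-a_1-\dots-a_s .
\]
Since $\partial$ is $R$-linear and $h^2=v^2=0$, the formula
\[
\Phi(y+hz)=\varepsilon\rho(y)+v\,\varepsilon\partial(z),\qquad
y\in\mathcal M,\ z\in S,
\]
defines a morphism of differential graded algebras
$\mathcal M\oplus hS\to H^*(B\times S^{2k})$. It sends the class \eqref{univ}
to $v\psi$, where $\psi=\varepsilon\partial(e^{x_1})$.

Let us find the top component of $\psi$. If $k=\kappa$, then
$\partial(x_1^{\kappa-1+r})$ is the complete symmetric polynomial of degree
$r$. The sum of these polynomials is mapped by $\varepsilon$ to
$(1-\sum a_\nu)^{-1}$, whose top component is $s!\,a_1\cdots a_s\ne0$. If
$k=\kappa-1$ and $B=S^{2\kappa}$, then $x_1^\kappa=a_1$ in
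$S\otimes_RH^*(B)$, so $\varepsilon\partial(x_1^{k-1+\kappa})=a_1$. In both
cases the top component of $\psi$ is nonzero.

Products of spheres are formal. Hence $\Phi$ is induced by a map from
$B\times S^{2k}$ to the rationalization $Z_\Q$. Modulo $v$, the morphism $\Phi$
factors through the projection onto $\mathcal M$. So after a homotopy the
restriction of the map to $B\times *$ factors through $Z'_\Q$.

It remains to lift this map to $Z$. The homotopy fibers of $Z'\to Z'_\Q$ and
$Z\to Z_\Q$ are connected and have torsion homotopy groups. The successive
obstructions to lifting $B\to Z'_\Q$ to $Z'$ are thus classes of finite order
and positive degree on $B$. Each is killed by precomposition with a product of
maps of a suitable degree $N>0$ on the spheres. After finitely many steps we
have a lift over $B\times *$. The obstructions to extending it lie in the
cohomology of the pair $(B\times S^{2k},B\times *)$ with torsion coefficients.
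They are killed in the same way by self-maps of $S^{2k}$. These operations only
multiply $v$ and the $a_\nu$ by positive integers. The pullback of the
universal triple therefore has the required properties.

\subsection*{Step 3. A loop with nonzero spectral flow}

Part (a) of the next lemma is classical (cf.\ \cite{Serre}).

\begin{lemma}\label{sph}
Let $Y$ be a closed manifold and let $\omega\in H^{2i}(Y)$, $i\ge1$.

{\rm(a)} If $\omega^2=0$, then a nonzero multiple of $\omega$ is induced by a
map $Y\to S^{2i}$.

{\rm(b)} Suppose that $\alpha$ is a smooth free involution of $Y$, that
$\alpha^*\omega=-\omega$, and that $H^{4i}(Y)^+=0$. Then such a map exists and
can be chosen to intertwine $\alpha$ with the reflection in the equator.
\end{lemma}

\proof Take self-maps of $S^{2i}$ of degrees $2,3,\dots$ that are suspended
from the equator, and so commute with the reflection. Their mapping telescope
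is $S^{2i}_\Q$. Its only nonzero homotopy groups are $\pi_{2i}=\Q$ and
$\pi_{4i-1}=\Q$, on which the reflection acts by $-1$ and $+1$, respectively.
In case (a), the only obstruction to realizing $\omega$ by a map
$Y\to S^{2i}_\Q$ is $\omega^2$. In case (b), we look for a section of the
associated bundle over $Y/\alpha$ whose primary difference from the constant
section at a point of the equator is $\omega$. The only obstruction lies in
$H^{4i}(Y)^+$. In both cases the resulting map lands, by compactness, in a
finite part of the telescope. This part retracts equivariantly onto a sphere,
which proves the lemma.
\medskip

We claim that there are $B$ and $k$ as in Proposition \ref{model}, a map
$f:S^1\times M\to B$, and a map $g:X\to S^{2k}$ intertwining $\alpha$ with the
reflection, such that
\begin{equation}\label{deg}
(f,g):X\longrightarrow B\times S^{2k}\quad\text{has nonzero degree.}
\end{equation}

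First let $M$ be nonorientable. Then $1\le b\le n-1$, because $\chi(M)=0$. Put
$i=\lceil b/2\rceil$ and $k=\kappa=n-i$, so that $i<\kappa$. There is a nonzero
$a\in H^{2i}(S^1\times M)$, and $a^2=0$ since $4i>b+1$. By Lemma \ref{coh} and
Poincar\'e duality, $a\omega\ne0$ for some $\omega\in H^{2k}(X)^-$. Also
$H^{4k}(X)^+=H^{4k}(S^1\times M)=0$. Lemma \ref{sph} gives $f$, with
$B=S^{2i}$, and $g$.

Now let $M$ be orientable, and put $k=(n-1)/2$. Choose
$\omega\in H^{n-1}(S^*M)^-$ pairing nontrivially with $\pi^*H^n(M)$. We have
$H^{4k}(S^*M)^+=H^{2n-2}(M)=0$, so Lemma \ref{sph}(b) gives $g$, already
defined on $S^*M$. We need $f$ of nonzero degree. For a rational homology
sphere we have $k=\kappa-1$, and we take a map of degree one to
$B=S^{n+1}=S^{2\kappa}$. Otherwise $k=\kappa$, and by Poincar\'e duality $M$
has nonzero cohomology in some even degree between $2$ and $n-1$. Let $2i_1$ be
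the largest such degree, and let $0\ne a_1\in H^{2i_1}(M)$. Let $a_2$ be the
product of a generator of $H^1(S^1)$ with a class in $H^{n-2i_1}(M)$ dual to
$a_1$. Then $a_1^2=a_2^2=0$ and $a_1a_2\ne0$, and both degrees lie between $2$
and $2\kappa$. Lemma \ref{sph}(a) gives a map $f$ to a product of two spheres.
The claim is proved.

Collapse the equator of $S^{2k}$. Then $g$ becomes a map to a wedge
$S_+^{2k}\vee S_-^{2k}$, and $\alpha$ corresponds to the interchange of the two
spheres. Let $(L_0,V_0,A_0)$ be the triple of Proposition \ref{model}. Define a
bundle and a morphism by
\[
(L,A)=(L_0,A_0)\ \text{ over }B\times S_+^{2k},\qquad
(L,A)=(V_0,A_0^*)\ \text{ over }B\times S_-^{2k}.
\]
The two definitions agree over $B\times *$. Pulling back by $(f,g)$, we obtain
a triple $(L,\alpha^*L,A)$ of type $\Omega$ over $X$ with $\alpha^*A=A^*$. By
Lemma \ref{real}, $L$ is a loop of symbols in $\Proj_\Omega(M)$. Since $\alpha$
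reverses the orientation,
\begin{equation}\label{nonzero}
2\sfl L=\int_X(\ch L-\alpha^*\ch L)\Td
=\int_Xg^*(v_+-v_-)\,f^*\psi\,\Td .
\end{equation}
The class $v_+-v_-$ pulls back under the collapse to twice a generator of
$H^{2k}(S^{2k})$. Compose $f$ with maps of degree $N$ on all $s$ factors of
$B$. Then \eqref{nonzero} becomes a polynomial in $N$. Its coefficient of $N^s$
comes from the top component of $\psi$ and is nonzero by \eqref{deg}. Thus
$\sfl L\ne0$ for large $N$. By Proposition \ref{crit} there is no index
decomposition, and Theorem \ref{th2} is proved.

\section{Even-dimensional manifolds}\label{s4}

For even $n$ the involution $\alpha$ preserves the orientation, and the place
of even projections is taken by the odd ones of \cite{odd}, for which
$L=\alpha^*L^\perp$. Accordingly, let $\Proj^\perp_\Omega(M)$ be the class of
projections such that $L$ and $L^\perp$ have equal ranks and the angles between
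$L(x,\xi)$ and $L(x,-\xi)^\perp$ lie in $\Omega$. In this section $b$ is the
largest degree in which $\pi^*:H^b(M)\to H^b(S^*M)$ is nonzero, and
$\kappa=n-\lceil b/2\rceil$.

\begin{theorem}\label{th3}
Let $M$ be a closed connected manifold of even dimension $n\ge2$, and let
$\Omega$ be open and connected. The class $\Proj^\perp_\Omega(M)$ admits an
index decomposition if and only if $\Omega\subset\Omega_j$ for some $j<\kappa$.
\end{theorem}

\proof For any loop we have $\sfl L^\perp=-\sfl L$, and so
\begin{equation}\label{sfev}
2\sfl L=\int_X(\ch L-\ch\alpha^*L^\perp)\Td .
\end{equation}
Let $\Omega\subset\Omega_j$ with $j<\kappa$. As in Lemma \ref{gap},
$L\cong F\oplus W$ and $\alpha^*L^\perp\cong F\oplus W'$, with $W,W'$ of rank
$j$. A class on $S^*M$ of degree $\le2n-2-b$ pairs trivially with
$\pi^*H^*(M)$. Its fiber integral therefore vanishes, and by the Gysin sequence
it comes from $M$. Hence the Chern classes of $W$ and $W'$ come from
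$S^1\times M$, and \eqref{sfev} is zero.

Conversely, assume \eqref{walls}. The covering $q:X\to Y=X/\alpha$ is now an
isomorphism on rational cohomology. Choose classes in $\pi^*H^b(M)$ and
$H^{2n-1-b}(S^*M)$ with nonzero product. Multiply the one of odd degree by a
generator of $H^1(S^1)$. We obtain classes $a$ and $\omega$ on $Y$ of degrees
$2i=2\lceil b/2\rceil\le2\kappa$ and $2\kappa$. They satisfy $a\omega\ne0$ and
$\omega^2=0$, and $a^2=0$ if $b>0$. By Lemma \ref{sph}(a) there is a map
$Y\to B\times S^{2\kappa}$ of nonzero degree, where $B=S^{2i}$ if $b>0$ and $B$
is a point if $b=0$. Pull back the triple of Proposition \ref{model} to a
triple $(L_0,V_0,A_0)$ on $Y$. After rescaling as in Step 3,
\begin{equation}\label{nz2}
\int_Xq^*(\ch L_0-\ch V_0)\Td\ne0 .
\end{equation}

Let $\ell$ be the flat line bundle of the covering, and put
$E_0=L_0\oplus(V_0\otimes\ell)$. Thus $q^*E_0=q^*L_0\oplus q^*V_0$, with the
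deck transformation acting by $1\oplus(-1)$. Define $\Gamma$ by \eqref{gram}
and let $L_1=\Gamma^{1/2}(q^*L_0\oplus0)$. The deck transformation replaces
$A_0$ by $-A_0$, and so $\Gamma$ by $2-\Gamma$. Since
$\Gamma^{1/2}(2-\Gamma)^{1/2}$ is block diagonal,
\[
\alpha^*L_1^\perp=\Gamma^{1/2}(0\oplus q^*V_0).
\]
So the angles between $L_1$ and $\alpha^*L_1^\perp$ lie in $\Omega$.

We still have to make the ambient bundle a pullback from $M$. Let
$q_*:K(X)\to K(Y)$ be the direct image. We have $q_*q^*y=(1+\ell)y$, and
$1-\ell$ is torsion, so the image of $q_*$ has finite index $N$. Composing with
a self-map of $S^{2\kappa}$ of degree $N$ multiplies $[L_0]-[V_0]$ by $N$ and
preserves \eqref{nz2}. We may therefore assume that
\[
[E_0]=q_*q^*[V_0]+[L_0]-[V_0]=q_*z\quad\text{for some }z\in K(X).
\]
Let $\Lambda$ be the complexified exterior algebra of $T^*M$, and let
$\Lambda_+$ be the positive eigenbundle of the Hermitian Clifford
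multiplication by $\xi$. Then $q_*\Lambda_+$ is the pullback of $\Lambda$. For
large $r$, the class $r[\Lambda_+]-z$ is represented by a bundle $W$, and
$E_0\oplus q_*W$ is isomorphic to the pullback of $r\Lambda$. The subbundle $W$
of $q^*q_*W=W\oplus\alpha^*W$ is odd, so it adds only zero angles. After
smoothing, $L=L_1\oplus W$ is a loop in $\Proj^\perp_\Omega(M)$. Its spectral
flow is nonzero by \eqref{sfev} and \eqref{nz2}. The theorem is proved.

\section{Examples}\label{s5}

In this section $n$ is odd.

\medskip\noindent{\bf 1.} For an orientable $3$-manifold that is not a rational
homology sphere, $\kappa=1$. The only maximal condition is $\theta_1<\pi/2$.
For every other odd-dimensional manifold with $n\ge3$ one has $\kappa\ge2$. The
largest value, $\kappa=n-1$, is attained by $\R P^{n-1}\times S^1$.

\medskip\noindent{\bf 2.} The gap cannot be replaced by the requirement that
few angles be large. For any $\epsilon>0$, the convex open set
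$\{\theta_2<\epsilon\}$ contains $0$ and $(\pi/2,0,\dots)$, so it meets every
wall. Although only one angle is left free, this condition admits no index
decomposition on any $M$. The condition $\theta_2<\epsilon<\theta_1$, on the
other hand, admits one on every manifold of dimension $n\ge5$.

\medskip\noindent{\bf 3.} The dimension of Theorem \ref{th1} takes values that
do not occur for even subspaces.

\begin{proposition}
Let $j<\kappa_0$, and let $p$ be a prime with $n-j<p<n$. Then $d(P)=1/p$ for
some $P\in\Proj_{\Omega_j}(M)$.
\end{proposition}

\proof An element $y\in\pi_{2n-1}(U(n)/U(j))$ gives a bundle $W$ of rank $j$
over $S^{2n-1}$ and an isomorphism $\sigma:W\oplus\C^{n-j}\to\C^n$. Pull these
back to $S^*M$ by collapsing the complement of a small ball, and put
$I(y)=\ind_t\sigma$. The connection can be taken trivial outside the ball, and
the forms $\beta_l$ supported in the ball and its antipodal image. Using
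disjoint balls, we see that $I$ is a homomorphism.

Let $\deg y$ be the degree of the composition of $y$ with
$U(n)/U(j)\to S^{2n-1}$. The fiber $U(n-1)/U(j)$ is an iterated bundle of the
spheres $S^{2l-1}$, $j<l<n$. Its group $\pi_{2n-1}$ is finite, so $\deg$ is
injective modulo torsion. The generator of $\pi_{2n-1}(U(n))$ has $I=\pm1$ by
the index theorem, and it has degree $\pm(n-1)!$ by Bott's theorem \cite{Bott}.
Hence
\[
I(y)=\pm\frac{\deg y}{(n-1)!}.
\]
By Serre's theorem \cite{Serre}, $\pi_{2l-1+r}(S^{2l-1})$ is finite and has no
$p$-torsion for $0<r<2p-3$. Since $n-j<p$, this applies to
$\pi_{2n-2}(S^{2l-1})$ for $j<l<n$. So $\pi_{2n-2}$ of the fiber is finite of
order prime to $p$, and some $y$ has degree prime to $p$. As $p$ divides
$(n-1)!$, we can replace $y$ by a multiple for which
$I(y)\equiv-1/p\pmod\Z$.

By Lemma \ref{real} with $A=0$, the corresponding bundle $W$ is the symbol of a
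projection $P\in\Proj_{\Omega_j}(M)$. Formula \eqref{formula} gives
$d(P)\equiv1/p\pmod\Z$. A finite rank modification of $P$ makes $d(P)=1/p$. The
proposition is proved.
\medskip

For instance, $n=9$, $j=3$ and $p=7$ are allowed on every closed $9$-manifold,
and the proof shows that both $\ind_t$ and $d$ can then have denominator $7$.
We do not determine the full group of values of $d$ on $\Proj_{\Omega_j}(M)$.
The argument above shows that it involves the least positive value of $\deg y$,
which is a complex James number.

\end{document}
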